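\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}

\title{Isoparametric Lagrange elements of every degree lock on smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Lagrange finite elements on curved meshes for the exactly incompressible Stokes problem and for nearly incompressible elasticity. On polygons, elements of degree $k\ge4$ converge with order $k$, uniformly in the Poisson ratio. We prove that on smooth domains in two and three dimensions, no choice of element mappings gives order $k$, for any $k\ge 2$. On a generic domain, standard isoparametric elements have uniform order at most $3/2$, whatever their degree. In two dimensions, with a boundary of degree $q$ obtained by normal displacement, the exact order is $\min\{k,\,q+\frac12,\,k-q+\frac32\}$. On such meshes, Lagrange elements give a conforming, divergence-free method of order $k$ without the Piola transform if the degree next to the boundary is raised to $2k-1$, and no smaller degree suffices.
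\end{abstract}

\maketitle

\section{Introduction}

Continuous piecewise polynomials of high degree are the simplest way to treat incompressibility. On a polygon, and under mild mesh conditions, the Lagrange space of degree $k\ge4$ contains enough divergence-free functions to converge with order $k$. The same holds for $k\ge2$ on Clough--Tocher splits \cite{SV,AQ,GN}. This fact yields divergence-free and pressure-robust methods for the Stokes problem \cite{JLMNR}. It also explains why high-order displacement methods for nearly incompressible elasticity do not lock \cite{Vog,BS,AP}.

On a curved domain, the Lagrange space is defined by composition with the element mappings \cite{CR,Len}. Mixed methods that impose the constraint weakly remain optimal in this setting \cite{BL}, but their velocities are not divergence-free. Neilan and Otus \cite{NO21,NO23}, and Durst and Neilan \cite{DN} for general degree, recover the exact constraint by using the Piola transform; see also \cite{LSZZ,CL}. Their motivation is that the usual Scott--Vogelius pressure space no longer enforces the constraint on a curved element. However, one can always enlarge the pressure space, or let a penalty parameter tend to infinity, and every displacement method for elasticity does the latter. Thus a basic question remains: how well does the divergence-free subspace of the standard space approximate?

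In this paper, we show that it never approximates optimally, and we measure the loss. The following statements concern the energy-norm order for smooth solutions, uniformly in the Poisson ratio.
\begin{itemize}
\item For every smooth domain in two or three dimensions, every $k\ge2$, and arbitrary element mappings, the order is at most $k-\frac12$ (Theorem \ref{thm:all}). For regular polynomial mappings on a generic planar domain it is at most $\frac45k+\frac{23}{10}$ (Theorem \ref{thm:linear}).
\item Standard isoparametric elements have order at most $\frac32$ on a generic domain (Theorem \ref{thm:iso}). This is the order obtained by not curving the mesh at all. After almost any perturbation of the nodes, the order is at most $\frac12$, except possibly for planar quadratics (Theorem \ref{thm:half}).
\item In two dimensions, with normally displaced geometry of degree $q$, the exact order on a generic domain is $\min\{k,q+\frac12,k-q+\frac32\}$ (Theorem \ref{thm:exact}). The best geometry therefore has about half the degree of the velocity. For $q=k$, optimality is lost exactly when the Lam\'e parameter exceeds the order of $h^{-1}$ (Theorem \ref{thm:onset}).
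\end{itemize}
The last formula also provides a remedy that uses only Lagrange shape functions: geometry of degree $k$, and velocity of degree $2k-1$ on the triangles touching the boundary.

The mechanism is local. The normal derivative of a divergence-free field that vanishes on a wall is tangent to the wall. For a Lagrange function this derivative is a polynomial in the reference variables, and a curved face has few polynomial tangent fields. A more accurate boundary thus leaves fewer discrete wall shear stresses. The main difficulty in the converse direction is to construct divergence-free polynomials that use all the remaining ones. We do this by integrating the constraint along the direction of displacement.

The influence of element mappings on locking has been examined for the $p$ and $hp$ versions by Suri \cite{Suri} and by Chilton and Suri \cite{CS}. Lower bounds based on the approximation properties of the constrained subspace go back to Babu\v{s}ka and Suri \cite{BS}. Arnold, Boffi and Falk \cite{ABF} found a loss of order caused by mappings in unconstrained approximation on quadrilaterals. We are not aware of earlier lower bounds of the above kind for curved simplices. In three dimensions we prove only lower bounds, and we do not study the discrete pressure.

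Section \ref{sec:prelim} fixes the meshes, spaces and error measures, and Section \ref{sec:local} analyzes a single boundary element. The lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:sharp} contains the matching upper bounds, and Section \ref{sec:poly} treats arbitrary polynomial mappings. One algebraic lemma is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with $C^\infty$ boundary $\Gamma$, and fix $k\ge2$. Let $\rho\in C_c^\infty(\R^d)$ agree near $\Gamma$ with the signed distance, positive in $\Omega$, and let $\pi$ be the closest point projection onto $\Gamma$. The constants $c,C>0$ are independent of the mesh size $h$, which is assumed to be small, and of the parameter $\lambda$ below. We write $\pol_j$ for the polynomials of degree at most $j$.

Near $z\in\Gamma$, the boundary is a graph $y=b_z(x)$ over its tangent plane. We say that a statement holds for \emph{generic} $\Gamma$ if there is a nonzero polynomial in the Taylor coefficients of $b_z$ such that the statement holds whenever this polynomial is nonzero at some $z\in\Gamma$. Such domains form an open and dense set.

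\subsection{Isoparametric framework}
Consider a shape-regular family of simplicial meshes of polytopes $\tilde\Omega_h$. The boundary vertices lie on $\Gamma$, and $\pi$ maps $\p\tilde\Omega_h$ bijectively onto $\Gamma$. Macroelement splits are regarded as part of the mesh, and quasi-uniformity is assumed only where stated. Let $\calE_h$ be the set of boundary faces. Each $e\in\calE_h$ has diameter $h_e$ and belongs to a simplex $T_e$. We assume that the remaining vertex of $T_e$, its \emph{apex}, is interior. The mean boundary mesh size is
\[
H:=(\#\calE_h)^{-1/(d-1)},
\]
which is comparable to $h$ on quasi-uniform meshes.

The curved mesh is the image under a homeomorphism $G_h:\tilde\Omega_h\to\Omega_h$. We call $G_h$ \emph{admissible} if it is a $C^1$ diffeomorphism on each closed simplex, fixes the boundary vertices, and satisfies
\begin{equation}\label{eq:adm}
|DG_h-I|\le Ch_e\quad\text{on }T_e,\qquad e\in\calE_h .
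\end{equation}
This covers the usual isoparametric, subparametric and exact blending constructions, and is assumed throughout. We set
\[
V_h:=\{v\in H^1_0(\Omega_h)^d:\ v\circ G_h\text{ is piecewise in }\pol_k^d\},\qquad
Z_h:=\{v\in V_h:\ \dive v=0\}.
\]
Our lower bounds use the degree only on the simplices $T_e$.

\subsection{The Stokes and Lam\'e problems}
For $0\le\lambda<\infty$, consider
\begin{equation}\label{eq:lame}
-\Delta u-\lambda\nabla\dive u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma .
\end{equation}
This is the clamped Lam\'e system with unit shear modulus, and also the penalized Stokes problem. By $\lambda=\infty$ we mean the Stokes problem $-\Delta u+\nabla p=f$, $\dive u=0$.

Let $\calU_\lambda$ be the set of fields $u^0+(1+\lambda)^{-1}u^1$, where $u^0,u^1$ lie in the unit ball of $C^{k+3}(\R^d)^d$, both vanish on $\Gamma$, and $\dive u^0=0$ in $\R^d$. For $\lambda=\infty$ the second term is absent.

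Up to a factor independent of $\lambda$, every solution with a smooth load extends to a member of $\calU_\lambda$ (cf.\ \cite{Vog}). Indeed, $u$ and $p=-\lambda\dive u$ solve a Stokes system with divergence $g=-p/\lambda$. The Stokes regularity estimate \cite[Section IV.6]{Galdi},
\[
\|u\|_{H^{j+2}(\Omega)}+\|p\|_{H^{j+1}(\Omega)}\le C\big(\|f\|_{H^j(\Omega)}+\|g\|_{H^{j+1}(\Omega)}\big),
\]
bounds $p$ uniformly for large $\lambda$. Applied again, it shows that $u$ differs from the Stokes velocity by $O(1/\lambda)$. The Stokes velocity has a divergence-free extension \cite{KMPT}. For bounded $\lambda$ one takes $u^0=0$.

As in \cite{DN}, we extend $f$ by the differential equation. The Galerkin solution in $V_h$, or in $Z_h$ if $\lambda=\infty$, is then the best approximation in the energy norm. Its worst-case error is
\begin{align*}
E_\lambda&:=\sup_{u\in\calU_\lambda}\ \min_{v\in V_h}\Big(\|\nabla(u-v)\|^2_{L^2(\Omega_h)}+\lambda\|\dive(u-v)\|^2_{L^2(\Omega_h)}\Big)^{1/2},\\
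E_\infty&:=\sup_{u\in\calU_\infty}\ \min_{v\in Z_h}\|\nabla(u-v)\|_{L^2(\Omega_h)} .
\end{align*}
The pressure does not enter $E_\infty$. For fixed $u\in\calU_\infty\subset\calU_\lambda$, the minimizers in $V_h$ are bounded, and their limit points as $\lambda\to\infty$ lie in $Z_h$. Hence
\begin{equation}\label{eq:limit}
E_\infty\le\liminf_{\lambda\to\infty}E_\lambda ,
\end{equation}
and a lower bound for $E_\infty$ is a locking result for \eqref{eq:lame}.

\subsection{The mapping $F$}
Given $e\in\calE_h$, choose Cartesian coordinates $(x,y)\in\R^{d-1}\times\R$ with origin at a vertex of $e$, such that $e\subset\{y=0\}$ and $T_e\subset\{y\ge0\}$. In these coordinates we write $F:=G_h|_{T_e}$ and $\gamma:=F(\cdot,0)$. Since the vertices of $e$ lie on $\Gamma$, shape regularity gives
\begin{equation}\label{eq:rho}
|D^j(\rho-y)|\le Ch_e^{2-j}\qquad(j=0,1,2)
\end{equation}
within distance $Ch_e$ of the origin. By \eqref{eq:adm}, $F$ differs from the identity by $O(h_e^2)$. If $\hat v=v\circ F$, then
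\[
L_F\hat v:=\cof DF:D\hat v=(\det DF)\,(\dive v)\circ F .
\]

\section{Local spaces}\label{sec:local}

The pullback to $T_e$ of a function in $Z_h$ belongs to
\[
Z(e):=\{\hat v\in y\,\pol_{k-1}^d:\ L_F\hat v=0\text{ on }T_e\}.
\]
Let $N:=(\cof DF)\be_d|_{y=0}$. This vector is normal to $\gamma(e)$ and depends only on $\gamma$. If $\hat v$ vanishes on $e$, then $L_F\hat v=N\cdot\p_y\hat v$ on $e$. Therefore
\begin{equation}\label{eq:tangent}
W(e):=\{\p_y\hat v(\cdot,0):\hat v\in Z(e)\}\ \subset\ S(e):=\{w\in\pol_{k-1}(\R^{d-1})^d:\ w\cdot N=0\text{ on }e\}.
\end{equation}

\subsection{Test fields}
Let $U$ be the finite-dimensional space spanned by the fields
\[
\p_{x_j}(\rho^2P)\,\be_i-\p_{x_i}(\rho^2P)\,\be_j,\qquad P\in\pol_{k-1}(\R^d),\quad 1\le i,j\le d,
\]
where $x_d=y$. This space does not depend on the Cartesian coordinates. Its members are smooth, divergence-free, and zero on $\Gamma$. Fix a basis $\{u_n\}\subset\calU_\infty$ of $U$ and set
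\[
\eta(e)^2:=\sum_n\ \min_{\hat v\in Z(e)}\|\nabla(u_n\circ F-\hat v)\|^2_{L^2(T_e)} .
\]
The distance to a subspace is a seminorm. Hence, for $u$ in a bounded subset of $U$, the distance from $u\circ F$ to $Z(e)$ is at most $C\eta(e)$.

For a monomial $P$ of degree $j\le k-1$ in the local coordinates and $i<d$, define
\[
u_{P,i}:=\tfrac12\p_y(\rho^2P)\,\be_i-\tfrac12\p_{x_i}(\rho^2P)\,\be_d .
\]
These fields lie in a bounded subset of $U$. Let $\bar u_{P,i}$ be the same expression with $\rho$ replaced by $y$. It belongs to $y\pol_{k-1}^d$ and is homogeneous of degree $j+1$. By \eqref{eq:adm} and \eqref{eq:rho},
\begin{equation}\label{eq:model}
|\nabla(u_{P,i}\circ F-\bar u_{P,i})|\le Ch_e^{j+1}\quad\text{on }T_e .
\end{equation}

The first lemma shows that accuracy requires many discrete wall shears.

\begin{lemma}\label{lem:dim}
There is $c_0>0$ with the following property. If $1\le m\le k$ and $\eta(e)\le c_0h_e^{m-1+d/2}$, then
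\[
\dim W(e)\ge(d-1)\dim\pol_{m-1}(\R^{d-1}).
\]
If $d=2$, then also $\dim Z(e)\ge m(m+1)/2$.
\end{lemma}

\begin{proof}
Let $P$ have degree $j\le m-1$, and let $\hat v_{P,i}\in Z(e)$ be a best approximation of $u_{P,i}\circ F$. By \eqref{eq:model},
\[
\|\nabla(\hat v_{P,i}-\bar u_{P,i})\|_{L^2(T_e)}\le C(c_0+h_e)h_e^{j+d/2}.
\]
Both polynomials vanish on $y=0$. After scaling, equivalence of norms shows that the coefficients of $h_e^{-j-1}\hat v_{P,i}(h_e\,\cdot)$ are within $C(c_0+h_e)$ of those of $\bar u_{P,i}$.

For $P=x^\alpha$ we have $\p_y\bar u_{P,i}(x,0)=x^\alpha\be_i$, and these fields are linearly independent. For $d=2$, the $m(m+1)/2$ fields $\bar u_{P,1}=\curl(y^2P/2)$ are linearly independent. Linear independence persists if $c_0$ and $h_e$ are small.
\end{proof}

The second lemma accounts for the geometric error.

\begin{lemma}\label{lem:trace}
For $u$ in a bounded subset of $U$,
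\[
\min_{a\in\R^d}\|u\circ\gamma-a\|_{L^2(e)}\le Ch_e^{1/2}\eta(e).
\]
\end{lemma}

\begin{proof}
Apply the trace and Poincar\'e inequalities on $T_e$ to $u\circ F-\hat v$, where $\hat v\in Z(e)$ is a best approximation, and use $\hat v|_e=0$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\Gamma_0\subset\Gamma$ be open and nonempty, and let $m\ge1$. Suppose that $\eta(e)\ge ch_e^{m-1+d/2}$ for all $e$ with vertices in $\Gamma_0$. Then $E_\infty\ge cH^{m-1/2}$.
\end{lemma}

\begin{proof}
The simplices $T_e$ are distinct, so \eqref{eq:adm} gives
\[
(\dim U)E_\infty^2\ge\sum_n\min_{v\in Z_h}\|\nabla(u_n-v)\|^2_{L^2(\Omega_h)}\ge c\sum_e\eta(e)^2 .
\]
The faces with vertices in $\Gamma_0$ satisfy $\sum h_e^{d-1}\ge c$, and there are at most $H^{1-d}$ of them. H\"older's inequality then yields $\sum h_e^{2m-2+d}\ge cH^{2m-1}$.
\end{proof}

In particular, all the lower bounds obtained from Lemma \ref{lem:sum} are realized by one of finitely many fixed smooth solutions. The last local result is proved in Appendix \ref{app}.

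\begin{lemma}\label{lem:trivial}
Let $d=2$ and $k\ge3$, or $d=3$ and $k\ge2$. There is $F\in\pol_k^d$, equal to the identity on the edges of $T_e$ through the apex, such that $L_F$ is injective on $y\pol_{k-1}^d$.
\end{lemma}

\section{Lower bounds}\label{sec:lower}

\subsection{Arbitrary mappings}

\begin{theorem}\label{thm:all}
For every smooth domain, every $k\ge2$ and every admissible family $G_h$, there holds $E_\infty\ge cH^{k-1/2}$.
\end{theorem}

\begin{proof}
Since $\Gamma$ is compact, there is an open set $\Gamma_0$ on which the norm of the second fundamental form is bounded below. Let $e$ have its vertices in $\Gamma_0$. By Lemma \ref{lem:sum}, it suffices to show $\eta(e)\ge ch_e^{k-1+d/2}$.

\emph{Case 1: $\gamma(e)$ is not flat.} We have $N_d\ne0$ by \eqref{eq:adm}. Thus $w\in S(e)$ is determined by its first $d-1$ components, through $w_d=\sum_{i<d}s_iw_i$ with $s_i=-N_i/N_d$. If these components could be chosen freely, then $s_i\pol_{k-1}\subset\pol_{k-1}$. Each $s_i$ would be constant, and $\gamma(e)$ would be flat. Hence $\dim S(e)<(d-1)\dim\pol_{k-1}(\R^{d-1})$, and the bound follows from \eqref{eq:tangent} and Lemma \ref{lem:dim} with $m=k$.

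\emph{Case 2: $\gamma(e)$ is flat.} Then $\gamma(e)\subset\{y=0\}$, because the vertices are fixed. The first component of $u_{1,1}$ is $\rho\,\p_y\rho$. By \eqref{eq:rho}, its value at $\gamma(x)$ is $\rho(x,0)+O(h_e^3)$. Up to $O(h_e^3)$, this is a quadratic polynomial in $x$ whose Hessian has norm at least $c$. Its $L^2(e)$ distance from the constants is therefore at least $ch_e^{2+(d-1)/2}$. Lemma \ref{lem:trace} gives $\eta(e)\ge ch_e^{1+d/2}$, which suffices because $k\ge2$.
\end{proof}

\subsection{Isoparametric mappings}
The loss is much larger for the standard construction, in which the boundary nodes are projected onto $\Gamma$. The extension of $G_h$ into the elements plays no role in the next result.

\begin{theorem}\label{thm:iso}
Let $k\ge2$, and suppose that on each boundary face $G_h$ is the Lagrange interpolant of degree $k$ of $\pi$. For generic $\Gamma$, there holds $E_\infty\ge cH^{3/2}$.
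\end{theorem}

\begin{proof}
By Lemma \ref{lem:dim} with $m=2$ and Lemma \ref{lem:sum}, it suffices to show that
\begin{equation}\label{eq:small}
\dim S(e)<d(d-1)
\end{equation}
for all faces near some point $z$. For $\gamma\in\pol_k^d$, the space $S(e)$ is the kernel of a matrix whose entries are polynomials in the coefficients of $\gamma$. Thus \eqref{eq:small} is an open condition, expressed by the nonvanishing of a minor.

As $e$ shrinks to $z$, the coefficients of $\gamma$ approach, up to a rotation of the frame, those of the degree $k$ Taylor polynomial $\gamma_z$ of $x\mapsto\pi(x,0)$ on the tangent plane. We have
\[
\pi(x,0)=(\xi,b_z(\xi)),\qquad \xi+b_z(\xi)\nabla b_z(\xi)=x .
\]
So $\gamma_z$ depends polynomially on the Taylor coefficients of $b_z$. It remains to exhibit one function $b_z$ for which $\gamma_z$ satisfies \eqref{eq:small}.

Take $b_z=\sum_{i<d}x_i^k$. Then $\xi=x+O(|x|^{2k-1})$, so $\gamma_z=(x,b_z(x))$. A tangent field satisfies $w_d=k\sum_{i<d}x_i^{k-1}w_i$. Since $\deg w_d\le k-1$, every homogeneous part of $(w_i)_{i<d}$ of positive degree makes this sum vanish. For $d=2$ this leaves only the constants. For $d=3$ it leaves the constants and the multiples of $(x_2^{k-1},-x_1^{k-1})$. The dimensions are $1<2$ and $3<6$, respectively.
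\end{proof}

\begin{remark}
The conclusion holds for every $k\ge2$ on the unit disk when $G_h$ interpolates the arclength parametrization. In this case $\gamma$ tends to the Taylor polynomial of $(\sin x,1-\cos x)$. The derivative $(\alpha,\beta)$ of that polynomial satisfies $\alpha\pm i\beta=\epsilon(\pm ix)$, where $\epsilon(t)=\sum_{j<k}t^j/j!$. By Schur's theorem \cite{Schur}, $\epsilon$ is irreducible over $\mathbb Q$, so $\epsilon(t)$ and $\epsilon(-t)$ have no common root. Hence $\alpha$ and $\beta$ are coprime. The tangent fields of degree at most $k-1$ are then the constant multiples of $(\alpha,\beta)$, and \eqref{eq:small} holds.
\end{remark}

\begin{remark}
Mesh refinement near the boundary does not cure the loss. On any shape-regular mesh with $M$ elements, Theorem \ref{thm:iso} gives $E_\infty\ge cM^{-3/(2(d-1))}$. This is worse than the optimal rate $M^{-k/d}$ for $k\ge4$ in two dimensions and for $k\ge3$ in three.
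\end{remark}

For nodes in general position, the boundary elements lock completely.

\begin{theorem}\label{thm:half}
Let $d=2$ and $k\ge3$, or $d=3$ and $k\ge2$. Let $G_h$ be piecewise of degree $k$ and equal to the identity on all edges not contained in $\p\tilde\Omega_h$. Displace those Lagrange nodes of the simplices $T_e$ that do not lie on such an edge. For almost every sufficiently small displacement, all functions in $Z_h$ vanish on all elements $G_h(T_e)$, and $E_\infty\ge cH^{1/2}$.
\end{theorem}

\begin{proof}
As the displacement varies, $F$ ranges over all maps in $\pol_k^d$ that are the identity on the edges through the apex. The maximal minors of $L_F$ on $y\pol_{k-1}^d$ are polynomials in the displacement. By Lemma \ref{lem:trivial}, one of them is not identically zero. Hence, outside a null set, $Z(e)=\{0\}$ for every $e$. Now apply Lemmas \ref{lem:dim} and \ref{lem:sum} with $m=1$.
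\end{proof}

\section{Sharp error estimates in two dimensions}\label{sec:sharp}

\subsection{The meshes and global spaces}
Let $d=2$. Start from a shape-regular triangulation $\calS_h$ as in Section \ref{sec:prelim}, in which distinct triangles $T_e$ meet at most in a boundary vertex. This can always be arranged by splitting the boundary triangles at their barycenters. The triangles $T_e$ will be curved. All other triangles of $\calS_h$ remain straight and receive the Clough--Tocher split.

Fix $1\le q\le k$. In local coordinates, $e=[0,h_e]\times\{0\}$ and $\Gamma$ is a graph $y=b(x)$. Let $b_e\in\pol_q$ interpolate $b$ at $q+1$ equally spaced points of $[0,h_e]$, including the endpoints. Let $\mu_1,\mu_2$ be the barycentric coordinates of $T_e$ associated with these endpoints. We define
\begin{equation}\label{eq:normal}
F(x,y):=(x,\,y+Q(x,y)),\qquad Q:=\mu_1\mu_2R(x),\qquad R(x):=h_e^2\,\frac{b_e(x)}{x(h_e-x)} .
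\end{equation}
Then $Q\in\pol_q$, $Q(x,0)=b_e(x)$, and $Q$ vanishes on the other two sides of $T_e$.

Let $B_e$ be a square of side $Ch_e$ that is centered at the origin and contains $T_e$. The polynomial $R$ and all its derivatives are $O(h_e^2)$ there. Consequently, on $B_e$,
\begin{equation}\label{eq:Q}
|\nabla Q|\le Ch_e,\qquad |D^jQ|\le C\quad(j\ge2),\qquad |(b-b_e)^{(j)}|\le Ch_e^{q+1-j}\quad(j\le2).
\end{equation}
In particular, the resulting $G_h$ is admissible.

We also allow a lower degree $\ell$, with $2\le\ell\le k$, away from the boundary. In this section, $V_h$ has degree $k$ on the triangles of $\calS_h$ that touch $\Gamma$, and degree $\ell$ on the others. The standard space corresponds to $\ell=k$.

\subsection{Divergence-free approximation}

\begin{lemma}\label{lem:localapprox}
Let $n=\min\{q,k-q+1\}$. For $u\in\calU_\infty$ and $e\in\calE_h$, there is $\hat v\in Z(e)$ such that
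\[
|\nabla(u\circ F-\hat v)|\le Ch_e^n\quad\text{on }T_e.
\]
\end{lemma}

\begin{proof}
For the mapping \eqref{eq:normal},
\[
L_F\hat v=\p_y\hat v_2+\Lambda\hat v_1,\qquad \Lambda:=(1+Q_y)\p_x-Q_x\p_y .
\]
The function $\hat u:=u\circ F$ has bounded derivatives up to order $k+3$ on $B_e$, and $L_F\hat u=0$ there. Since $u(x,b(x))=0$, \eqref{eq:Q} shows that $\p_x^j\hat u(x,0)=O(h_e^{q+1-j})$ for $j\le2$.

Write $\hat u_1=\hat u_1(x,0)+y\varphi(x,y)$, and let $\varphi_0$ be the Taylor polynomial of $\varphi$ of degree $k-q$ at the origin. Define
\[
\hat v_1:=y\varphi_0,\qquad \hat v_2(x,y):=-\int_0^y(\Lambda\hat v_1)(x,t)\,dt .
\]
Then $\deg\Lambda\hat v_1\le(k-q)+(q-1)$, so $\hat v\in y\pol_{k-1}^2$. By construction $L_F\hat v=0$.

The error $\varepsilon:=\hat u_1-\hat v_1$ satisfies $|D^j\varepsilon|\le Ch_e^{n+1-j}$ on $B_e$ for $j\le2$. Moreover,
\[
\hat u_2-\hat v_2=\hat u_2(x,0)-\int_0^y(\Lambda\varepsilon)(x,t)\,dt .
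\]
Differentiating this identity and using \eqref{eq:Q} and $|y|\le Ch_e$ completes the proof.
\end{proof}

To extend these functions we use the following result \cite[Theorem 3.1]{GN}. Let $T$ be a straight shape-regular triangle and $j\ge2$. Every $g\in\pol_{j-1}$ with zero mean on $T$ is the divergence of some $z\in H_0^1(T)^2$ that is piecewise of degree $j$ on the Clough--Tocher split and satisfies $\|\nabla z\|_{L^2(T)}\le C\|g\|_{L^2(T)}$.

\begin{lemma}\label{lem:extend}
Let $u\in\calU_\infty$ and $n\ge0$. For each $e$, let $\hat v_e\in y\pol_{k-1}^2$ satisfy $\int_{T_e}L_F\hat v_e=0$ and $|\nabla(u\circ F-\hat v_e)|\le Ch_e^n$ on $T_e$. Then there is $v\in V_h$ such that $v\circ F=\hat v_e$ on each $T_e$, $\dive v=0$ on all straight triangles, and
\begin{equation}\label{eq:upper}
\|\nabla(u-v)\|_{L^2(\Omega_h)}^2\le C\Big(\sum_{e\in\calE_h}h_e^{2n+2}+\sum_{T\in\calS_h}h_T^{2\ell+2}\Big).
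\end{equation}
\end{lemma}

\begin{proof}
The function $u\circ F-\hat v_e$ vanishes at the origin, so it is $O(h_e^{n+1})$ on $T_e$.

\emph{Step 1: Fluxes.} Write $u=\curl\psi$. Then $\psi$ is constant on each component of $\Gamma$, and the flux of $u$ through an edge is the increment of $\psi$ along it. Set $\psi_h=\psi$ at every vertex of $\calS_h$ that is not an apex. At the apex of $T_e$, choose $\psi_h$ so that its increment along one straight side of $T_e$ is the flux of $\hat v_e$ through that side. The same then holds on the other straight side, because the net flux is zero and $\psi$ takes the same value at both ends of $e$. We have $|\psi_h-\psi|\le Ch_e^{n+2}$ at the apex.

\emph{Step 2: A continuous extension.} On the straight triangles of $\calS_h$, take the Lagrange interpolant of $u$ of degree $\ell$ and correct it in three stages.
\begin{enumerate}
\item Add a multiple of the hat function of each apex, to match the value of $\hat v_e$ there.
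\item On each straight side of $T_e$, the remaining difference from $\hat v_e$ has degree at most $k$ and vanishes at both endpoints. Extend it to the adjacent straight triangle as a polynomial of degree $k$ that vanishes on the other two sides. That triangle touches $\Gamma$, so this degree is allowed.
\item On every edge that is not a side of any $T_e$, add a quadratic normal bubble so that the flux equals the increment of $\psi_h$.
\end{enumerate}
Together with the functions $\hat v_e\circ F^{-1}$, this defines $w\in V_h$. On a straight triangle $T$, all corrections are bounded by $C(h_T^{\ell+1}+\sum h_e^{n+1})$, where the sum runs over those $e$ for which $T_e$ meets $T$. By inverse estimates and shape regularity, $w$ satisfies \eqref{eq:upper}.

\emph{Step 3: The divergence.} On each straight triangle, the increments of $\psi_h$ sum to zero, so $\dive w$ has zero mean. Subtract the field $z$ provided by the result quoted above, with $g=\dive w=\dive(w-u)$. This removes the divergence and preserves \eqref{eq:upper}.
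\end{proof}

\subsection{The exact order}

\begin{theorem}\label{thm:exact}
Let $1\le q\le k$, $2\le\ell\le k$ and $n=\min\{q,k-q+1\}$. For the spaces of this section,
\begin{equation}\label{eq:main}
\sup_{0\le\lambda\le\infty}E_\lambda^2\le C\Big(\sum_{e\in\calE_h}h_e^{2n+2}+\sum_{T\in\calS_h}h_T^{2\ell+2}\Big).
\end{equation}
Suppose in addition that the meshes are quasi-uniform, that $b_z^{(q+1)}(0)\ne0$ for some $z$, and, if $q\ge2$, that $b_z^{(q)}(0)\neq0$ for some $z$. Then
\[
ch^r\le E_\infty\le\sup_{0\le\lambda<\infty}E_\lambda\le Ch^r,\qquad r=\min\Big\{\ell,\ q+\frac12,\ k-q+\frac32\Big\}.
\]
\end{theorem}

\begin{proof}
Let $u=u^0+(1+\lambda)^{-1}u^1\in\calU_\lambda$. Lemmas \ref{lem:localapprox} and \ref{lem:extend} give $v^0\in Z_h$ such that $u^0-v^0$ satisfies \eqref{eq:upper}. Let $v^1\circ G_h$ be the Lagrange interpolant of degree $\ell$ of $u^1\circ G_h$, with the boundary nodal values replaced by zero. By \eqref{eq:Q}, these values are $O(h_e^{q+1})$, so $u^1-v^1$ also satisfies \eqref{eq:upper}. Taking $v=v^0+(1+\lambda)^{-1}v^1$ and using $1+2\lambda\le(1+\lambda)^2$, we obtain \eqref{eq:main}.

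On quasi-uniform meshes the right-hand side of \eqref{eq:main} is $O(h^{2r})$. In view of \eqref{eq:limit}, it remains to prove three lower bounds for $E_\infty$.

First, choose a divergence-free field, compactly supported in $\Omega$, that equals $(y^{\ell+1},0)$ on a ball. Scaling on the straight triangles in this ball gives $E_\infty\ge ch^\ell$.

Second, let $e$ be near a point where $b_z^{(q+1)}(0)\ne0$. The first component of $u_{1,1}\circ\gamma$ is $(b_e-b)(1+O(h_e))$. Up to $O(h_e^{q+2})$, this is a polynomial of degree $q+1$ whose leading coefficient is bounded away from zero. Lemma \ref{lem:trace} gives $\eta(e)\ge ch_e^{q+1}$, and Lemma \ref{lem:sum} gives $E_\infty\ge ch^{q+1/2}$. This completes the case $q=1$.

Third, let $q\ge2$, and let $e$ be near a point where $b_z^{(q)}(0)\ne0$. Then $b_e'$ has degree exactly $q-1$. Since $N=(-b_e',1)$,
\[
S(e)=\{(w,b_e'w):\ w\in\pol_{k-q}(\R)\},
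\]
which has dimension $k-q+1$. Lemmas \ref{lem:dim} and \ref{lem:sum} with $m=k-q+2\le k$ give $E_\infty\ge ch^{k-q+3/2}$.
\end{proof}

\begin{corollary}\label{cor}
For generic $\Gamma$, the spaces of this section have the following properties, uniformly in $0\le\lambda\le\infty$.
\begin{enumerate}
\item On quasi-uniform meshes with $\ell=k$, the choices $q=1$ and $q=k$ both give order $\frac32$. The best order is $\lceil k/2\rceil+\frac12$, and it is attained by $q=\lceil k/2\rceil$.
\item On quasi-uniform meshes, the optimal order $\ell$ is attained if and only if $q\ge\ell$ and $k\ge q+\ell-1$. The smallest such choice is $q=\ell$ and $k=2\ell-1$.
\item Let $\ell=k$ and $q=\lceil k/2\rceil$. On graded meshes with $h_T\simeq\min\{h,\,h^2+\operatorname{dist}(T,\Gamma)\}$, which have $M=O(h^{-2})$ elements, the error is $O(M^{-k/2})$.
\end{enumerate}
The upper bounds hold on every smooth planar domain.
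\end{corollary}

\begin{proof}
The first two statements follow from the formula for $r$. For the third, we have $n=q$ and $\sum_eh_e^{2q+2}\le Ch^{4q+2}\le Ch^{2k}$ in \eqref{eq:main}.
\end{proof}

\subsection{The onset of locking}
The loss does not require extremely large $\lambda$.

\begin{theorem}\label{thm:onset}
Let $q=\ell=k$, and let the meshes be quasi-uniform. For every smooth planar domain and $0\le\lambda<\infty$,
\[
c\,h^{k+1/2}\min\{\lambda^{1/2},h^{-1}\}\le E_\lambda\le C\big(h^k+\lambda^{1/2}h^{k+1/2}\big).
\]
In particular, $E_\lambda=O(h^k)$ if and only if $\lambda h$ remains bounded.
\end{theorem}

\begin{proof}
For the upper bound, treat $u^1$ as before. Let $\hat v_e$ be the Lagrange interpolant of degree $k$ of $u^0\circ F$, with the nodal values on $e$ replaced by zero. Add a quadratic bubble of size $O(h^{k+1})$ on a straight side, so that the net flux vanishes. Lemma \ref{lem:extend} applies with $n=k$. The resulting function has gradient error $O(h^k)$. Its divergence is supported in the curved triangles and is $O(h^k)$ pointwise, so it has $L^2$ norm $O(h^{k+1/2})$.

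For the lower bound, let $e$ lie near a point of nonzero curvature, and put $u=u_{P,1}$ with $P=x^{k-1}$. Suppose that $\hat v\in y\pol_{k-1}^2$ satisfies
\[
\|\nabla(u\circ F-\hat v)\|_{L^2(T_e)}\le c_1h^k
\]
with $c_1$ small, and let $w=\p_y\hat v(\cdot,0)$. As in the proof of Lemma \ref{lem:dim}, $w_1=\sum_{j<k}a_jx^j$ with $a_{k-1}\ge\frac12$ and $|a_j|\le Ch^{k-1-j}$.

Since $\deg w_2<k$, the coefficient of $x^k$ in $L_F\hat v(x,0)=w_2-b_e'w_1$ is $-b_e''(0)a_{k-1}+O(h)$. It is therefore bounded away from zero. Because $L_F\hat v\in\pol_{2k-2}$, scaling gives $\|L_F\hat v\|_{L^2(T_e)}\ge ch^{k+1}$.

Thus, for every $v\in V_h$, the squared energy error of $u-v$ on $G_h(T_e)$ is at least $c\min\{h^{2k},\lambda h^{2k+2}\}$. Expand $u$ in the basis of $U$ and sum over these edges, as in Lemma \ref{lem:sum}, to obtain the lower bound.
\end{proof}

\section{Arbitrary polynomial mappings}\label{sec:poly}

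Freely parametrized polynomial curves can approximate a boundary to higher order than graphs of the same degree \cite{BHS}. One may therefore hope to avoid most of the loss by a better choice of mappings. We show that a loss proportional to $k$ is unavoidable.

Let $d=2$. We call the family $G_h$ \emph{regular} if $G_h|_{T_e}\in\pol_k^2$ and all its derivatives are bounded uniformly, as in the isoparametric theory of \cite{CR,Len}.

\begin{lemma}\label{lem:line}
Let $F$ be a polynomial map of the plane. Suppose that its derivative along some line has the form $g\,t$, where $g\not\equiv0$ is a scalar polynomial and $t$ is a vector polynomial of degree $\delta$ without complex zeros. Then the solutions $\hat v\in\pol_k^2$ of $L_F\hat v=0$ that vanish on this line form a space of dimension at most $n(n+1)/2$, where $n=\max\{k-\delta,0\}$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(s,\tau)$ in which the line is $\tau=0$. Then $L_F\hat v$ is a constant multiple of $\det(\hat v_s,F_\tau)+\det(F_s,\hat v_\tau)$. If $\hat v=\tau^jw(s)+O(\tau^{j+1})$ with $j\ge1$, the coefficient of $\tau^{j-1}$ gives $\det(t,w)=0$. Thus $w$ is $t$ times a polynomial of degree at most $k-j-\delta$. Summing the resulting dimensions over $j$ gives the bound.
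\end{proof}

\begin{theorem}\label{thm:linear}
Let $d=2$. For generic $\Gamma$ and every regular family $G_h$, there holds $E_\infty\ge cH^{4k/5+23/10}$.
\end{theorem}

\begin{proof}
For $k<10$ this follows from Theorem \ref{thm:all}. Let $k\ge10$, and set
\[
m=\lfloor(4k+14)/5\rfloor,\qquad \delta_*=k-m+2 .
\]
Then $m\le k$ and $5m\ge4k+10$.

\emph{Step 1: The exceptional jets.} Consider the polynomial curves $\gamma$ of degree at most $k$ with $\gamma(0)=0$ and $\gamma'=g_0t$, where
\begin{itemize}
\item $g_0$ is scalar, $g_0(0)=1$, and $g_0$ has at most $2\delta_*$ distinct complex roots;
\item $t\in\pol_{\delta_*}^2$ and $t(0)=\be_1$.
\end{itemize}
They form a semialgebraic set of dimension at most $4\delta_*<m-1$. Near the origin each is a graph $y=\beta(x)$, and $(\beta''(0),\dots,\beta^{(m)}(0))$ depends polynomially on $\gamma$. These vectors therefore lie in a proper algebraic subset $\mathcal N$ of $\R^{m-1}$.

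For generic $\Gamma$, there is an open arc $\Gamma_0$ such that $(b_z''(0),\dots,b_z^{(m)}(0))\notin\mathcal N$ for all $z\in\overline{\Gamma_0}$. By Lemma \ref{lem:sum}, it suffices to prove $\eta(e)\ge ch_e^m$ for edges with vertices in $\Gamma_0$.

\emph{Step 2: A limiting map.} Suppose instead that $h_e\to0$ and $\eta(e)/h_e^m\to0$ along a sequence of such edges. After passing to a subsequence, the origins converge to some $z\in\overline{\Gamma_0}$, and the local maps converge to a polynomial map $F$ with $F(0)=0$ and $DF(0)=I$. The dimension of a kernel is upper semicontinuous. Hence, by Lemma \ref{lem:dim}, the kernel $Z$ of $L_F$ on $y\pol_{k-1}^2$ satisfies
\[
\dim Z\ge m(m+1)/2.
\]

Next let $u=\curl(\rho^2/2)$. Along the sequence, the functions $u\circ\gamma$ vanish at $0$ and have uniformly bounded derivatives. By Lemma \ref{lem:trace} and scaling of their Taylor polynomials, their derivatives of orders $1,\dots,m$ at $0$ tend to zero. In the limit, $\rho(F(x,0))=O(x^{m+1})$. Thus the curve $F(\cdot,0)$ and $\Gamma$ have the same $m$-jet as graphs at $z$. We obtain a contradiction by showing that $F(\cdot,0)$ is one of the curves of Step 1.

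\emph{Step 3: The degree of $DF$.} Write $DF=gA$, where $g$ is the greatest common divisor of the entries, normalized by $g(0)=1$. Let $\delta=\deg A$. Note that $\det A\not\equiv0$.

An irreducible common factor of the two entries of $A\xi$ divides $\det A$. It cannot occur for two independent directions $\xi$, since the entries of $A$ have no common factor. So, for all but finitely many directions, $A\xi$ has finitely many zeros in $\mathbb C^2$. By Euler's identity for the leading part of $F$, the leading part of $A$ at the point $\xi$ does not annihilate $\xi$, for generic $\xi$. Consequently, on a generic line $x_0+s\xi$, the vector $A(x_0+s\xi)\xi$ has degree $\delta$ and no complex zeros.

The restrictions of $Z$ to such a line vanish where it meets $y=0$, so they span at most $2k$ dimensions. Lemma \ref{lem:line} gives
\[
m(m+1)/2\le2k+n(n+1)/2,\qquad n=\max\{k-\delta,0\}.
\]
If $n\le m-3$, this implies $3m-3\le2k$, contrary to $5m\ge4k+10$. Hence $\delta\le\delta_*$.

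\emph{Step 4: The common factor.} Let $\phi$ be an irreducible factor of $g$, and write $g=\phi^jg_1$ with $\phi\nmid g_1$. The rows of $gA$ are gradients. Taking their curl and dividing by $\phi^{j-1}$ shows that $\phi$ divides both entries of $A\curl\phi$. Since $\phi$ does not divide both entries of $\curl\phi$, it divides $\det A$.

The product of the distinct factors of $g$ therefore has degree at most $2\delta$. So $g(\cdot,0)$ has at most $2\delta_*$ distinct roots. The factorization $F_x(x,0)=g(x,0)A(x,0)\be_1$ is then of the form in Step 1, which is the desired contradiction.
\end{proof}

\begin{remark}
By Corollary \ref{cor} and Theorem \ref{thm:linear}, the best uniform order of degree $k$ elements with regular mappings, on quasi-uniform meshes of a generic planar domain, lies between $\lceil k/2\rceil+\frac12$ and $\min\{k-\frac12,\frac45k+\frac{23}{10}\}$. These bounds agree for $k=2$ and $k=3$. We do not know the exact value for larger $k$.
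\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:trivial}}\label{app}

We first find a map of the form $F_*(x,y)=\gamma(x)+y\be_d$ for which $L_{F_*}$ is injective on $y\pol_{k-1}^d$. Suppose that $\hat v=\sum_{j\ge1}y^jv^{(j)}(x)$ is a nonzero element of the kernel, where $\deg v^{(j)}\le k-j$.

\emph{Two dimensions.} Let $F_*=(a(x),\,b(x)+y)$, where
\[
a'=1+x^2,\qquad b'=1+x+(1+x^2)x^{k-3}.
\]
Then $b'(i)=1+i$, so $a'$ and $b'$ are coprime, and $\deg b'=k-1$. With $v^{(0)}=0$, the equation $L_{F_*}\hat v=0$ reads
\begin{equation}\label{eq:rec}
(v_1^{(j)})'=(j+1)\big(b'v_1^{(j+1)}-a'v_2^{(j+1)}\big),\qquad j\ge0 .
\end{equation}
The first nonzero coefficient of $\hat v$ is thus a polynomial multiple of $(a',b')$. By the degree bound it is $v^{(1)}=\kappa(a',b')$, with a real constant $\kappa\ne0$.

For $j=1$, comparing degrees in \eqref{eq:rec} gives $v_1^{(2)}=\alpha+\beta x$. Evaluation at $x=i$ gives $\kappa i=(1+i)(\alpha+\beta i)$, so $\beta=\kappa/2$. For $j=2$, comparing degrees shows that $v_1^{(3)}$ is a real constant. Evaluation at $x=i$ gives $\beta=3(1+i)v_1^{(3)}$. This forces $\beta=0$, a contradiction.

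\emph{Three dimensions.} Let $F_*=(a(x_1),\,a(x_2),\,b(x_1+x_2)+y)$, where
\[
a'(s)=1+s^{k-1},\qquad b'(s)=(s-3)^{k-1}.
\]
Write $a_i'=a'(x_i)$ and $b'=b'(x_1+x_2)$. Then $N=(-a_2'b',\,-a_1'b',\,a_1'a_2')$, and $L_{F_*}\hat v=0$ reads
\begin{equation}\label{eq:rec3}
a_2'\,\p_{x_1}v_1^{(j)}+a_1'\,\p_{x_2}v_2^{(j)}+(j+1)N\cdot v^{(j+1)}=0,\qquad j\ge0 .
\end{equation}
The first nonzero coefficient $w$ of $\hat v$ satisfies $N\cdot w=0$. Since $a_1'$, $a_2'$ and $b'$ are pairwise coprime, $a_i'$ divides $w_i$ for $i=1,2$. By the degree bound, $w=v^{(1)}$ and $w_i=\kappa_ia_i'$, with constants $\kappa_1,\kappa_2$ that are not both zero.

Evaluate \eqref{eq:rec3} for $j=1$ at a complex point with $a'(x_1)=0$ and $x_2=3-x_1$. There $N=0$ and $a''(x_1)\ne0$. Also $a_2'\ne0$, because $|x_2|\ge2$. Hence $\kappa_1=0$. By symmetry $\kappa_2=0$, a contradiction.

\emph{The conditions on the edges.} Let $K_t$ be the simplex with base vertices $0,\be_1,\dots,\be_{d-1}$ and apex $t\be_d$. The barycentric coordinates of its base vertices are
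\[
\mu_0=1-\sum_{i<d}x_i-y/t,\qquad \mu_i=x_i\quad(1\le i<d).
\]
Let $\gamma_1$ be the affine interpolant of $\gamma$ at the base vertices. On $y=0$, expand $\gamma-\gamma_1=\sum_{|\alpha|=k}c_\alpha\mu^\alpha$. Every monomial that occurs contains at least two distinct $\mu_i$, and so vanishes on all edges through the apex. Set
\[
A_*(x,y):=\gamma_1(x)+y\be_d,\qquad F_t:=A_*+\sum_{|\alpha|=k}c_\alpha\mu^\alpha .
\]
The affine map $A_*$ is invertible because $a(1)\ne a(0)$. As $t\to\infty$, $F_t\to F_*$ in $\pol_k^d$, so $L_{F_t}$ is injective on $y\pol_{k-1}^d$ for large $t$.

Let $B$ be an affine bijection from $T_e$ onto $K_t$ that maps $e$ onto the base. Then $F:=(A_*\circ B)^{-1}\circ F_t\circ B$ is the identity on the edges through the apex. The correspondence $\hat v\mapsto D(A_*\circ B)^{-1}\,\hat v\circ B$ maps the kernel of $L_{F_t}$ onto that of $L_F$ and preserves $y\pol_{k-1}^d$. Hence $L_F$ is injective on this space. \qed

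\end{document}
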